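\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\mc}{\mathcal}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\epsilon}
\newcommand{\pl}{\partial}
\newcommand{\til}{\widetilde}
\newcommand{\bbar}{\overline}
\newcommand{\dv}{\,{\rm dv}_g}

\begin{document}
\title[Partial data on Riemann surfaces by a cubic phase]{A short proof of uniqueness for the Calder\'on problem with partial data on Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Guillarmou and Tzou that, on a compact Riemann surface with boundary, the Cauchy data of $\Delta+V$ on any non-empty open part of the boundary determine $V$. The proof works for complex potentials in $L^\infty$. It relies on a holomorphic phase with a triple zero on the double of the surface, and uses no Carleman estimate, Morse function, stationary phase expansion or boundary determination.
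\end{abstract}

\maketitle

\section{Introduction}

Calder\'on's problem \cite{Ca} asks whether the coefficients of an elliptic equation can be read off from the boundary behaviour of its solutions. We consider it for $\Delta_g+V$, where $\Delta_g$ is the positive Laplacian of a smooth compact connected Riemann surface with boundary $(M_0,g)$. The measurements are made on an open set $\Gamma\subset\pl M_0$. With $\Gamma_0:=\pl M_0\setminus\Gamma$ and $\pl_\nu$ the normal derivative, they form the space
\[
\mc{C}^\Gamma_V:=\{(u|_\Gamma,\pl_\nu u|_\Gamma)\,;\ u\in H^1(M_0),\ (\Delta_g+V)u=0,\ u|_{\Gamma_0}=0\}.
\]
Solutions are complex valued. For real $V$ this is just the complexification of the corresponding real space.

For \emph{full data}, that is $\Gamma=\pl M_0$, uniqueness in Euclidean domains is due to Sylvester--Uhlmann \cite{SU} in dimension at least three. In the plane it is due to Nachman \cite{N} for potentials coming from a conductivity, and to Bukhgeim \cite{Bu} without that restriction. The regularity in the planar result was lowered to $L^p$ with $p>2$ by Bl\aa sten--Imanuvilov--Yamamoto \cite{BIY}, to $p>4/3$ by Bl\aa sten--Tzou--Wang \cite{BTW}, and recently to $p>1$ by C\^arstea--Wang \cite{CW} and by Feizmohammadi \cite{Fe}.

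For \emph{partial data} in dimension two, Imanuvilov--Uhlmann--Yamamoto \cite{IUY} treated planar domains and $C^{2,\alpha}$ potentials, and Imanuvilov--Yamamoto \cite{IY} extended this to $W^{1,p}$ with $p>2$. Guillarmou--Tzou \cite[Theorem 1.1]{GT} proved uniqueness on every Riemann surface for real $C^{1,\alpha}$ potentials, and Tzou \cite{Tz} later included a magnetic field. Our aim is to give a simple proof of the theorem of \cite{GT}, in the following stronger form.

\begin{theorem}\label{main}
Let $(M_0,g)$ be a smooth compact connected Riemann surface with boundary, let $\Gamma\subset\pl M_0$ be open and non-empty, and let $V_1,V_2\in L^\infty(M_0)$ be complex valued. If $\mc{C}^\Gamma_{V_1}=\mc{C}^\Gamma_{V_2}$, then $V_1=V_2$ almost everywhere.
\end{theorem}

No assumption is made on the Dirichlet spectrum. To our knowledge the statement for bounded potentials is new, even in the plane.

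The proofs in \cite{IUY,GT} use solutions of the form $e^{\tau\Phi}(a+r)$, where $\Phi$ is a holomorphic Morse function with a critical point at a given point $p$. The value $(V_1-V_2)(p)$ then enters the integral identity at order $\tau^{-1}$. The remainders and the boundary contribute at the same order, so these contributions must be computed and separated from it. In \cite{GT} this takes a Riemann--Roch theorem with boundary conditions and a transversality argument to find $\Phi$, a Carleman estimate with degenerate weight and boundary terms, several correction terms, and a separate determination of the potential on $\Gamma$.

We take instead a phase with a \emph{degenerate} critical point, $\Phi=z^3$ near $p$. The value at $p$ now enters at order $|\tau|^{-2/3}$, while a crude estimate gives $\|r\|_{L^2}=O(|\tau|^{-3/4})$. All the remainders can therefore be discarded. The other critical points may be of any kind, because we take for amplitude the derivative of $\Phi$ with its zero at $p$ divided out. Hence no genericity is needed, and $\Phi$ is given by a formula. Finally, averaging in $\tau$ turns the oscillatory integral into an integral against a positive kernel. Since $(1+({\rm Im}\,z^3)^2)^{-1}$ is integrable on $\cc$, which fails for $z^2$, this kernel is an approximate identity at $p$ after normalization.

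The cubic phase and its use in this way are the contribution of this note. The other ingredients are borrowed. Phases with a critical point, and the Neumann series of conjugated Cauchy operators, come from \cite{Bu}. For the version on surfaces, and the cutoff near the critical point, see \cite{GT2}. Amplitudes vanishing at the unwanted critical points, and primitives of the potential normalized to vanish at $p$, appear in \cite{IUY,GT}. Odd reflection was used for local data by Isakov \cite{Is}, and the double of a Riemann surface by Tzou \cite{Tz}, there together with Morse phases and Carleman estimates. Averages of Bukhgeim's quadratic phase formula are taken over the centre in \cite{BTW,CW}, and also over the frequency by Tejero \cite{Te}.

Section \ref{sec:phase} constructs the phase, Section \ref{sec:cgo} the solutions, and Section \ref{sec:ident} proves Theorem \ref{main}. Apart from standard elliptic regularity and Sobolev embeddings, we quote only the existence of the double and the Weierstrass theorem on open Riemann surfaces.

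\section{A Holomorphic Phase on the Double of a Riemann Surface}\label{sec:phase}

\subsection{The double}
Extend $(M_0,g)$ smoothly across its boundary and push a short arc of $\Gamma$ slightly outwards. This gives a smooth compact surface $M_1\supset M_0$ with $\Gamma_0\subset\pl M_1$, and a point $q\in\pl M_1\setminus M_0$. Let $M=M_1\cup\sigma(M_1)$ be the Schottky double of $M_1$, see \cite[Chapter II]{AS}. It is a closed connected Riemann surface, and $\sigma$ is an antiholomorphic involution whose fixed set is $M_1\cap\sigma(M_1)=\pl M_1$. Near a point of $\pl M_1$, a conformal coordinate $z$ of $M_1$, smooth up to the boundary and real on it, extends to a chart of $M$ in which $\sigma(z)=\bar z$.

Let $N$ be $M$ minus a small open disc centred at $q$ in such a chart. Then $N\subset M\setminus\{q\}$ is a smooth compact $\sigma$-invariant surface with boundary, and its interior contains $M_0\cup\sigma(M_0)$.

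Replacing $(g,V_j)$ by $(e^{2\rho}g,e^{-2\rho}V_j)$, with $\rho$ smooth and real, leaves the solutions unchanged and multiplies $\pl_\nu$ by a positive function. We may thus assume that $g$ is the restriction of a smooth conformal metric on $M$ for which $\sigma$ is an isometry. (Take $g'+\sigma^*g'$ for any smooth conformal metric $g'$ on $M$.) We extend each $V_j$ by zero to $M_1$, and then to $M$ by requiring $V_j\circ\sigma=V_j$.

\subsection{Cauchy--Riemann operators}
The Weierstrass theorem \cite[\S 26]{Fo} states that on a non-compact connected Riemann surface every divisor is the divisor of a meromorphic function. In particular, such a surface carries a holomorphic $1$-form without zeros. Fix one on $M\setminus\{q\}$ and let $Z$ be the dual holomorphic vector field. Using a local primitive $z$ of the form as a coordinate, we have $Z=\pl_z$ and $\bar Z=\pl_{\bar z}$. Hence
\[
\Delta_g=-\kappa Z\bar Z=-\kappa\bar ZZ
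\]
for a smooth function $\kappa>0$ on $M\setminus\{q\}$.

The Dirichlet Green operator $G$ of $\Delta_g$ on $N$ is bounded from $L^s(N)$ to $W^{2,s}(N)$ for $1<s<\infty$, see \cite{ADN}. Therefore
\[
Z^{-1}f:=-\bar ZG(\kappa f),\qquad \bar Z^{-1}f:=-ZG(\kappa f)
\]
are right inverses of $Z$ and $\bar Z$, bounded from $L^s(N)$ to $W^{1,s}(N)$. By the Sobolev and Rellich theorems, they are bounded from $L^s(N)$ to $L^2(N)$ for every $s>1$, and compact on $L^2(N)$.

\subsection{A phase with a prescribed triple zero}

\begin{proposition}\label{phase}
Let $p$ be an interior point of $M_0$. There are holomorphic functions $\zeta,\Phi,a$ on $M\setminus\{q\}$ such that $\zeta$ has a simple zero at $p$ and no other zero, $\Phi$ vanishes to order exactly $3$ at $p$, and
\[
\Phi\circ\sigma=\bar\Phi,\qquad Z\Phi=\zeta^2a,\qquad a(p)\neq0 .
\]
\end{proposition}
\begin{proof}
The Weierstrass theorem provides $\zeta$. The function $\zeta^*:=\bbar{\zeta\circ\sigma}$ is holomorphic on $M\setminus\{q\}$, and $\zeta^*(p)\neq0$ because $\sigma(p)\neq p$. Take $\Phi:=(\zeta\zeta^*)^3$ and $a:=Z\Phi/\zeta^2$.
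\end{proof}

From now on we fix $p$ and these functions, and write $\psi:={\rm Im}\,\Phi$. Note that on $N$ the function $|\zeta|$ is comparable to the distance to $p$.

\section{Complex Geometric Optics with a Cubic Phase}\label{sec:cgo}

In this section we construct solutions on $N$, with no boundary condition. Function spaces are over $N$, and constants are independent of the real parameter $\tau$.

\begin{proposition}\label{cgo}
Let $V\in L^\infty(N)$. For all real $\tau$ with $|\tau|$ large, the equation $(\Delta_g+V)u=0$ has a solution $u\in H^2_{\rm loc}({\rm int}\,N)$ of the form
\[
u=e^{\tau\Phi}(a+r),\qquad \|r\|_{L^2}\leq C|\tau|^{-3/4}.
\]
\end{proposition}

Set $Q:=V/\kappa$ and
\[
L_\tau:=Z+\tau\zeta^2a=e^{-2i\tau\psi}Ze^{2i\tau\psi},\qquad L_\tau^{-1}:=e^{-2i\tau\psi}Z^{-1}e^{2i\tau\psi}.
\]
Then $L_\tau^{-1}$ is a right inverse of $L_\tau$, bounded from $L^s$ to $L^2$ uniformly in $\tau$ for each $s>1$. Since $\Phi$ and $a$ are holomorphic,
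\[
e^{-\tau\Phi}(\Delta_g+V)e^{\tau\Phi}=-\kappa(\bar ZL_\tau-Q),\qquad \bar ZL_\tau a=0 .
\]
So we have to solve $\bar ZL_\tau r=Qa+Qr$. The function $\bar Z^{-1}Q$ belongs to $W^{1,4}\subset C^{0,1/2}$, hence $\beta:=\bar Z^{-1}Q-(\bar Z^{-1}Q)(p)$ satisfies
\begin{equation}\label{beta}
\bar Z(a\beta)=Qa,\qquad |\beta|\leq C|\zeta|^{1/2},\qquad Z\beta\in L^4 .
\end{equation}
It is therefore enough to solve
\begin{equation}\label{firstorder}
L_\tau r=a\beta+\bar Z^{-1}(Qr).
\end{equation}

\subsection{Construction of an approximate solution}
We first drop the last term in \eqref{firstorder}, and divide by $\tau\zeta^2a$ away from $p$.

\begin{lemma}\label{approx}
Fix $s\in(1,8/7)$. For every $\tau\neq0$ there is $r_1\in W^{1,4}$ such that $f:=a\beta-L_\tau r_1$ satisfies
\[
\|r_1\|_{L^2}+\|f\|_{L^s}\leq C|\tau|^{-3/4}.
\]
\end{lemma}
\begin{proof}
Let $\chi_0\in C^\infty(\cc)$ be equal to $0$ for $|w|\leq1$ and to $1$ for $|w|\geq2$. Put $\chi:=\chi_0(\tau\zeta^3)$ and $r_1:=\chi\beta/(\tau\zeta^2)$. Then
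\[
f=(1-\chi)a\beta-\frac{\beta\,\zeta Z\chi+\chi\,\zeta Z\beta-2\chi\beta\,Z\zeta}{\tau\zeta^3}.
\]
Let $t:=|\tau\zeta^3|$. The functions $1-\chi$, $\chi$ and $\zeta Z\chi$ are bounded uniformly in $\tau$. The first vanishes for $t\geq2$ and the other two vanish for $t\leq1$. Consequently
\[
|1-\chi|+\frac{|\chi|+|\zeta Z\chi|}{t}\leq Ct^{-3/4}=C|\tau|^{-3/4}|\zeta|^{-9/4}.
\]
Together with \eqref{beta}, this gives
\[
|r_1|\leq C|\tau|^{-3/4}|\zeta|^{-3/4},\qquad
|f|\leq C|\tau|^{-3/4}\big(|\zeta|^{-7/4}+|\zeta|^{-5/4}|Z\beta|\big).
\]
Now $|\zeta|^{-3/4}\in L^2$ and $|\zeta|^{-7/4}\in L^s$. Also $|\zeta|^{-5/4}\in L^m$ for all $m<8/5$, so $|\zeta|^{-5/4}Z\beta\in L^s$ by H\"older's inequality, since $5/8+1/4=7/8<1/s$.
\end{proof}

\subsection{Construction of the exact solution}
The Neumann series converges by a standard compactness argument. No rate of decay is needed.

\begin{lemma}\label{RL}
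As $|\tau|\to\infty$, the following hold.

(i) $\int_Ne^{2i\tau\psi}F\dv\to0$ for every $F\in L^1$.

(ii) The operator $K_\tau:=L_\tau^{-1}\bar Z^{-1}Q$ tends to $0$ in the operator norm of $L^2$.
\end{lemma}
\begin{proof}
Since $\Phi$ is holomorphic and non-constant, $d\psi$ has finitely many zeros in $N$. If $F$ is smooth and supported away from these zeros and from $\pl N$, then (i) follows by integrating by parts. Such functions are dense in $L^1$, which proves (i).

By (i), $e^{2i\tau\psi}v\to0$ weakly in $L^2$ for each $v\in L^2$. As $Z^{-1}$ is compact, $\|L_\tau^{-1}v\|_{L^2}\to0$. The operators $L_\tau^{-1}$ are uniformly bounded, so this convergence is uniform for $v$ in any relatively compact subset of $L^2$. The image of the unit ball under $\bar Z^{-1}Q$ is such a subset, which proves (ii).
\end{proof}

\begin{proof}[Proof of Proposition \ref{cgo}]
For $|\tau|$ large we have $\|K_\tau\|\leq1/2$, so the equation
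\[
r=r_1+L_\tau^{-1}f+K_\tau r
\]
has a solution in $L^2$, with $\|r\|_{L^2}\leq C(\|r_1\|_{L^2}+\|f\|_{L^s})\leq C|\tau|^{-3/4}$. Applying $L_\tau$ gives \eqref{firstorder}. Thus $u=e^{\tau\Phi}(a+r)\in L^2$ solves $\Delta_gu=-Vu$ in the sense of distributions, and $u\in H^2_{\rm loc}({\rm int}\,N)$ by elliptic regularity.
\end{proof}

\section{Identifying the potential at Lebesgue points}\label{sec:ident}

Let $V_1,V_2$ be as in Theorem \ref{main}, extended to $N$ as in Section \ref{sec:phase}, and set $V:=V_1-V_2$. Recall that $p$ is a Lebesgue point of $V$ if the mean of $|V-V(p)|$ over the ball of radius $\delta$ about $p$ tends to $0$ with $\delta$. Almost every point has this property, and every interior point of $M_0$ has it if $V|_{M_0}$ is continuous. Theorem \ref{main} is therefore a consequence of the next statement.

\begin{proposition}\label{ident}
If $\mc{C}^\Gamma_{V_1}=\mc{C}^\Gamma_{V_2}$ and $p\in{\rm int}\,M_0$ is a Lebesgue point of $V$, then $V(p)=0$.
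\end{proposition}

The proof compares two pieces of information on the function
\[
I(\tau):=\int_Ne^{2i\tau\psi}V|a|^2\dv,\qquad\tau\in\rr .
\]

\begin{lemma}\label{decay}
If $\mc{C}^\Gamma_{V_1}=\mc{C}^\Gamma_{V_2}$, then $|I(\tau)|\leq C|\tau|^{-3/4}$ for all $\tau\neq0$.
\end{lemma}

\begin{lemma}\label{average}
If $p$ is a Lebesgue point of $V$, there is a constant $C_p>0$ such that
\[
\lim_{\eps\to0^+}\eps^{1/3}\int_\rr e^{-2\eps|\tau|}I(\tau)\,d\tau=C_pV(p).
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{ident}]
By Lemma \ref{decay}, the integral in Lemma \ref{average} is $O(\eps^{-1/4})$. Since $1/3>1/4$, the limit is $0$.
\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{decay}]
For $j=1,2$, let $u_j\in H^2_{\rm loc}({\rm int}\,N)$ solve $(\Delta_g+V_j)u_j=0$. The odd function $v_j:=u_j-u_j\circ\sigma$ solves the same equation and belongs to $H^2(M_0)$. It vanishes on $\Gamma_0$, because $\sigma$ fixes the points of $\Gamma_0$.

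By hypothesis there is a solution $v\in H^1(M_0)$ of $(\Delta_g+V_2)v=0$ which vanishes on $\Gamma_0$ and has the same Cauchy data on $\Gamma$ as $v_1$. Then $w:=v-v_1\in H^1_0(M_0)$ satisfies $(\Delta_g+V_2)w=Vv_1$, so $w\in H^2(M_0)$. We have $w=0$ on $\pl M_0$, $\pl_\nu w=0$ on $\Gamma$ and $v_2=0$ on $\Gamma_0$. Green's formula for $w$ and $v_2$ thus has no boundary terms, and gives $\int_{M_0}Vv_1v_2\dv=0$. Since $V$ is $\sigma$-invariant and vanishes outside $M_0\cup\sigma(M_0)$, this reads
\begin{equation}\label{identity}
0=\frac12\int_NVv_1v_2\dv=\int_NVu_1u_2\dv-\int_NVu_1\,(u_2\circ\sigma)\dv .
\end{equation}

For $|\tau|$ large, apply Proposition \ref{cgo} to $(V_1,\tau)$ and to $(\bbar{V_2},-\tau)$, and take the complex conjugate of the second solution. We obtain
\[
u_1=e^{\tau\Phi}(a+r),\qquad u_2=e^{-\tau\bar\Phi}\,\bbar{(a+\til r)},\qquad \|r\|_{L^2}+\|\til r\|_{L^2}=O(|\tau|^{-3/4}).
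\]
Because $\bar\Phi\circ\sigma=\Phi$, the exponentials cancel in $u_1\,(u_2\circ\sigma)$, while in $u_1u_2$ they combine to $e^{2i\tau\psi}$. By the Cauchy--Schwarz inequality, \eqref{identity} becomes
\[
I(\tau)=\int_NVa\,\bbar{a\circ\sigma}\dv+O(|\tau|^{-3/4}).
\]
The integral on the right does not depend on $\tau$, and $I(\tau)\to0$ by Lemma \ref{RL}(i), so this integral is zero. This proves the estimate for large $|\tau|$. It holds for all $\tau\neq0$ because $I$ is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{average}]
By Fubini's theorem,
\begin{equation}\label{poisson}
\int_\rr e^{-2\eps|\tau|}I(\tau)\,d\tau=\int_N\frac{\eps}{\eps^2+\psi^2}\,V|a|^2\dv .
\end{equation}
Let $U\subset M_0$ be a small disc centred at $p$ in a holomorphic coordinate $z$ for which $\Phi=z^3$. We write $dA$ for Lebesgue measure on $\cc$.

We first show that $N\setminus U$ contributes $O(1)$ to \eqref{poisson}. On this set $|a|\leq C|Z\Phi|$, and $|Z\Phi|^2\dv\leq C\,\Phi^*(dA)$. The compact set $N$ is covered by finitely many charts in which $\Phi$ is a constant plus a power of the coordinate. Hence $\Phi$ takes each value a bounded number of times on $N$. With $R:=\max_N|\Phi|$, the change of variables $x+iy=\Phi$ gives
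\[
\int_{N\setminus U}\frac{\eps}{\eps^2+\psi^2}\,|V||a|^2\dv\leq C\int_{-R}^R\int_\rr\frac{\eps}{\eps^2+y^2}\,dy\,dx=2\pi RC .
\]

On $U$, write $|a|^2\dv=\mu(z)\,dA$, where $\mu$ is smooth and $\mu(0)>0$. Let $W:=\mu V$, extended by zero to $\cc$. After the substitution $z=\eps^{1/3}\xi$,
\begin{equation}\label{scaled}
\eps^{1/3}\int_U\frac{\eps}{\eps^2+\psi^2}\,V|a|^2\dv=\int_\cc W(\eps^{1/3}\xi)\,k(\xi)\,dA,\qquad k(\xi):=\frac1{1+({\rm Im}\,\xi^3)^2}.
\end{equation}
The kernel $k$ is positive and bounded. It is also integrable: with $\xi=\rho e^{i\theta}$ and $t=\rho|\sin3\theta|^{1/3}$,
\[
\int_\cc k\,dA=\int_0^{2\pi}\frac{d\theta}{|\sin3\theta|^{2/3}}\int_0^\infty\frac{t\,dt}{1+t^6}<\infty .
\]
The functions $W(\eps^{1/3}\,\cdot)$ are uniformly bounded. Since $p$ is a Lebesgue point of $V$, they converge to the constant $\mu(0)V(p)$ in $L^1$ of every disc. So \eqref{scaled} tends to $C_pV(p)$, with $C_p:=\mu(0)\int_\cc k\,dA>0$. This proves the lemma, and with it Theorem \ref{main}.
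\end{proof}

\begin{thebibliography}{99}

\bibitem{ADN} S. Agmon, A. Douglis, L. Nirenberg, \emph{Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I}, Comm. Pure Appl. Math. \textbf{12} (1959), 623--727.

\bibitem{AS} L. V. Ahlfors, L. Sario, \emph{Riemann Surfaces}, Princeton University Press, 1960.

\bibitem{BIY} E. Bl\aa sten, O. Yu. Imanuvilov, M. Yamamoto, \emph{Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials}, Inverse Probl. Imaging \textbf{9} (2015), 709--723.

\bibitem{BTW} E. Bl\aa sten, L. Tzou, J.-N. Wang, \emph{Uniqueness for the inverse boundary value problem with singular potentials in 2D}, Math. Z. \textbf{295} (2020), 1521--1535.

\bibitem{Bu} A. L. Bukhgeim, \emph{Recovering a potential from Cauchy data in the two-dimensional case}, J. Inverse Ill-Posed Probl. \textbf{16} (2008), 19--33.

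\bibitem{Ca} A. P. Calder\'on, \emph{On an inverse boundary value problem}, Seminar on Numerical Analysis and its Applications to Continuum Physics, Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CW} C. I. C\^arstea, J.-N. Wang, \emph{Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$}, arXiv:2609.28046.

\bibitem{Fe} A. Feizmohammadi, \emph{The planar Calder\'on problem for $L^p$ potentials}, arXiv:2609.28047.

\bibitem{Fo} O. Forster, \emph{Lectures on Riemann Surfaces}, Graduate Texts in Mathematics 81, Springer, 1981.

\bibitem{GT} C. Guillarmou, L. Tzou, \emph{Calder\'on inverse problem with partial data on Riemann surfaces}, Duke Math. J. \textbf{158} (2011), 83--120; arXiv:0908.1417.

\bibitem{GT2} C. Guillarmou, L. Tzou, \emph{Identification of a connection from Cauchy data on a Riemann surface with boundary}, Geom. Funct. Anal. \textbf{21} (2011), 393--418.

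\bibitem{IUY} O. Yu. Imanuvilov, G. Uhlmann, M. Yamamoto, \emph{The Calder\'on problem with partial data in two dimensions}, J. Amer. Math. Soc. \textbf{23} (2010), 655--691.

\bibitem{IY} O. Yu. Imanuvilov, M. Yamamoto, \emph{Inverse boundary value problem for Schr\"odinger equation in two dimensions}, SIAM J. Math. Anal. \textbf{44} (2012), 1333--1339; arXiv:1105.2850.

\bibitem{Is} V. Isakov, \emph{On uniqueness in the inverse conductivity problem with local data}, Inverse Probl. Imaging \textbf{1} (2007), 95--105.

\bibitem{N} A. Nachman, \emph{Global uniqueness for a two-dimensional inverse boundary value problem}, Ann. of Math. \textbf{143} (1996), 71--96.

\bibitem{SU} J. Sylvester, G. Uhlmann, \emph{A global uniqueness theorem for an inverse boundary value problem}, Ann. of Math. \textbf{125} (1987), 153--169.

\bibitem{Te} J. Tejero, \emph{Reconstruction of rough potentials in the plane}, arXiv:1811.09481.

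\bibitem{Tz} L. Tzou, \emph{The reflection principle and Calder\'on problems with partial data}, arXiv:1602.03274.

\end{thebibliography}

\end{document}
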